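\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BL}{\mathrm{BL}}

\title{Talagrand's inequality under entropic independence, with applications to resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove dimension-free concentration inequalities for suprema of empirical processes with dependent weights. Our only assumption is that the weights and their conditional laws satisfy a Brascamp--Lieb inequality with constant $\eta$, a property also called entropic independence. It holds with $\eta=2$ for random permutations, for all strongly Rayleigh designs and for random bases of any matroid. We show that it implies Talagrand's convex distance inequality in $\ell_p$ for every $p>1+\eta$. This threshold is sharp at the integers: if $\eta>k$ for an integer $k\geq2$, the inequality can fail for every $p<1+k$. We also obtain a sub-Gaussian bound governed by the weak variance, up to an arbitrarily small multiple of the Gaussian width. The proofs rest on an entropy inequality for functions whose arguments are masked at random. We apply the results to the subsampling of a mean vector and to randomization tests.
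\end{abstract}

\tableofcontents

\section{Introduction}

Many resampling procedures compute a supremum of the form
\begin{equation}\label{eq:sup}
\sup_{t\in\cT}\ \sum_{i=1}^n(\xi_i-\EE\xi_i)\,t(x_i),
\end{equation}
where the data $x_i$ are held fixed and the weights $\xi_i$ are random. Non-asymptotic analyses of such procedures, as in \cite{ABR}, need this quantity to concentrate at a scale that depends neither on $n$ nor on the size of $\cT$. For independent weights and for random permutations, this follows from Talagrand's convex distance inequality \cite{Tal95}. Maillard and Saumard \cite{MS} recently studied general exchangeable weights and obtained a sub-Gaussian bound in terms of the weak empirical variance.

Their argument uses the symmetry of the weights, and symmetry is lost as soon as the design takes the data into account. This happens in unequal probability sampling \cite{BJ}, in determinantal subsampling, or when the subsample is required to have full rank. It is then natural to ask which property of the weights makes a supremum concentrate.

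The available answers are partial. Paulin \cite{Paulin} proved the convex distance inequality under Dobrushin's condition, which excludes samples of fixed size in general. For strongly Rayleigh measures \cite{BBL} and for bases of matroids, Gaussian concentration is known for functions that are Lipschitz in Hamming distance \cite{PP,HS,CGM}, and also for matrix-valued ones \cite{Ercan}. Applied to \eqref{eq:sup}, such results involve the sample size, or at best $\sum_i\sup_t t(x_i)^2$ \cite{AP}, where the supremum is inside the sum. Adamczak and Polaczyk \cite{AP} also prove the convex distance inequality for Bernoulli variables conditioned on their sum, and more generally when a suitable Markov chain with bounded rates exists. Under covariance bounds alone, Eldan and Shamir \cite{ES} showed that Lipschitz functions on the cube have variance $O(n^{2-c})$ for some small $c>0$. Related bounds for high-dimensional expanders are given in \cite{DH}.

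In this article we assume only a generalized H\"older inequality,
\[
\EE\prod_i g_i(\xi_i)\leq\prod_i\big(\EE\, g_i(\xi_i)^\eta\big)^{1/\eta},
\]
for the law of $\xi$ and for its conditional laws. We call this property $\BL(\eta)$ (Definition \ref{def:BL}). It requires no symmetry, no coupling and no lower bound on the marginal probabilities. Our main result is the following, where $\osc(g)=\sup g-\inf g$.

\begin{theorem}\label{thm:main}
Let $\xi=(\xi_1,\ldots,\xi_n)$ satisfy $\BL(\eta)$, let $p>1+\eta$ and let $1/p+1/q=1$. Let $\cT$ be a finite set of $n$-tuples $t=(t_1,\ldots,t_n)$ of bounded measurable functions, and set
\[
Z=\max_{t\in\cT}\sum_{i=1}^n t_i(\xi_i),\qquad L=\max_{t\in\cT}\Big(\sum_{i=1}^n\osc(t_i)^q\Big)^{1/q}.
\]
For any $x>0$, each of the inequalities
\[
Z\leq\EE Z+CLx^{1/p},\qquad Z\geq\EE Z-CLx^{1/p}
\]
holds with probability at least $1-e^{-x}$, where $C$ depends only on $\eta$ and $p$.
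\end{theorem}

For independent variables, the $\ell_p$ form of Talagrand's inequality holds for all $p\geq2$ \cite{Tal95,JS}. Theorem \ref{thm:main} recovers the range $p>2$ when $\eta=1$. When $\eta=2$, it gives every $p>3$, for all Rayleigh measures and all matroids. To our knowledge, no dimension-free inequality of this form was known for either class.

The threshold $1+\eta$ cannot be attributed to the method of proof.

\begin{theorem}\label{thm:opt}
Let $k\geq2$ be an integer and let $\eta>k$. There is $c>0$ such that, for arbitrarily large $n$, one can find $\xi$ satisfying $\BL(\eta)$ and a finite class $\cT$ with $\osc(t_i)\leq1$ for all $t$ and $i$, for which
\[
\var(Z)\geq c\,n^{2k/(k+1)}.
\]
In particular, the conclusion of Theorem \ref{thm:main} is false for every $1<p<1+k$.
\end{theorem}

The best exponent under $\BL(\eta)$ therefore tends to $1+k$ as $\eta$ decreases to $k$. We stress what is not proved. Theorem \ref{thm:opt} uses continuous alphabets, and it determines the exponent only to within one unit between consecutive integers. It leaves open whether the Euclidean case $p=2$ holds for all strongly Rayleigh measures. It does show that this case cannot follow from an argument that uses only $\BL(2)$ and tolerates a small increase of the constant $2$.

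Gaussian tails and the weak variance can nevertheless be recovered, at the price of a small fraction of the complexity of the class. Theorem \ref{thm:weak} below states that, for weights in $[0,1]$ and any $\kappa>\eta$, the supremum \eqref{eq:sup} lies within
\[
\varepsilon w+C\varepsilon^{-\kappa}\sigma\sqrt x
\]
of its mean with probability at least $1-e^{-x}$, for $x\geq1$. Here $w$ is the Gaussian width of the class and $\sigma$ is its Euclidean radius.

Our proofs reveal the coordinates of $\xi$ in random order, as is usual in the study of entropic independence \cite{AJKPV,CE}. Stopping such a process before its end is an idea that appears in \cite{ES}. The new step is to let the supremum depend on the order: each term is switched off if its coordinate is revealed too late, with a deadline that depends on the size of the term.

Section \ref{sec:process} introduces the assumption and its examples. Section \ref{sec:cond} contains the entropy inequality and the proof of Theorem \ref{thm:main}. The bound in terms of the weak variance is stated in Section \ref{sec:gen}, and the construction behind Theorem \ref{thm:opt} is described in Section \ref{sec:opt}. Sections \ref{sec:app1} and \ref{sec:app2} give two applications. The remaining proofs are collected in Section \ref{sec:supp}.

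\section{The weighted empirical process}\label{sec:process}

Let $E$ be a standard Borel space and let $\xi$ be a random element of $E^n$. For $S\subset[n]=\{1,\ldots,n\}$, write $\xi_S=(\xi_i)_{i\in S}$. The supremum \eqref{eq:sup} corresponds to $t_i(u)=(u-\EE\xi_i)t(x_i)$ in Theorem \ref{thm:main}. We work with finite classes. Since the constants do not depend on $\cT$, the bounds extend by monotone convergence to countable classes with a finite supremum.

\begin{definition}\label{def:BL}
Let $\eta\geq1$. The vector $\xi$ satisfies $\BL(\eta)$ if, for every $S\subset[n]$, the conditional law $\mu$ of $\xi_S$ given $\xi_{S^c}$ almost surely satisfies
\begin{equation}\label{eq:BL}
\EE_\mu\prod_{i\in S}g_i(\xi_i)\leq\prod_{i\in S}\big(\EE_\mu\, g_i(\xi_i)^\eta\big)^{1/\eta}
\end{equation}
for all non-negative measurable functions $g_i$.
\end{definition}

Let $\Ent(G)=\EE[G\log G]-\EE G\log\EE G$. By the duality formula for the entropy \cite{CC}, Inequality \eqref{eq:BL} is equivalent to
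\begin{equation}\label{eq:EI}
\sum_{i\in S}\Ent_\mu\big(\EE_\mu[G\mid\xi_i]\big)\leq\eta\Ent_\mu(G)\quad\text{for all bounded }G\geq0.
\end{equation}
This is the form known as entropic independence \cite{AJKPV}.

For a law on $\{0,1\}^n$ and $h\in\R^n$, let $\Sigma_h$ be the covariance matrix of the tilted law, whose density is proportional to $e^{\langle h,\xi\rangle}$. The law is called \emph{Rayleigh} if the off-diagonal entries of every $\Sigma_h$ are non-positive. Strongly Rayleigh measures are Rayleigh. They include determinantal measures and weighted spanning trees \cite{BBL}, as well as conditional Poisson, Sampford and pivotal sampling \cite{BJ}.

\begin{proposition}\label{prop:examples}
The property $\BL(\eta)$ holds in the following cases.
\begin{enumerate}
\item The $\xi_i$ are independent, with $\eta=1$.
\item $\xi$ is a uniform random permutation of $[n]$, with $\eta=2$.
\item $\xi\in\{0,1\}^n$ and $\Sigma_h\preceq\eta\diag(\Sigma_h)$ for all $h$.
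\item $\xi\in\{0,1\}^n$ is Rayleigh, with $\eta=2$.
\item $\xi$ is the indicator of a random basis $B$ of a matroid, drawn with probability proportional to $\prod_{i\in B}\lambda_i$ for some $\lambda_i>0$, with $\eta=2$.
\end{enumerate}
\end{proposition}

These facts are known \cite{CLL,AJKPV,CE,ES,AOV,Ercan}. Their short proofs are recalled in Section \ref{ssec:examples}.

\section{Concentration conditional on data}\label{sec:cond}

Throughout this section, we fix $\kappa>\eta$ and set
\[
\delta=\min\{1,\log(\kappa/\eta)\}.
\]

\subsection{Proof steps for Theorem \ref{thm:main}}

Let us first explain the exponent informally. Suppose that the coordinates are revealed in random order until a proportion $s$ of them remains. Inequality \eqref{eq:EI} guarantees only that a proportion $s^\eta$ of the entropy survives, while the variance proxy is multiplied by $s$. Running the process to its end, at $s\approx1/n$, would cost a factor $n^{\eta-1}$.

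Suppose instead that a term of oscillation $a$ is switched off when its coordinate belongs to the last proportion $\theta$. This creates a bias $a\theta$, and the term then contributes about $a^2\theta^{1-\eta}$ to the entropy. The two costs balance at $\theta=a^{1/\eta}$, where both equal $a^{1+1/\eta}$. The exponent conjugate to $1+1/\eta$ is $1+\eta$.

\subsection{An entropy inequality for masked functions}

Let $U_1,\ldots,U_n$ be independent uniform variables on $[0,1]$, independent of $\xi$. We call them \emph{marks}.

\begin{definition}
A bounded measurable function $F:E^n\times[0,1]^n\to\R$ is \emph{masked} if there are $0<\theta_0<\cdots<\theta_m=1$ such that, for every $i$:
\begin{itemize}
\item $F(x,u)$ depends on $u_i$ only through which of the intervals $[0,\theta_0]$, $(\theta_0,\theta_1],\ldots,(\theta_{m-1},1]$ contains it;
\item $F(x,u)$ does not depend on $x_i$ when $u_i\leq\theta_0$.
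\end{itemize}
\end{definition}

We write $F$ for $F(\xi,U)$, and $F^{i,s}$ for the same variable with $U_i$ replaced by $s$.

\begin{theorem}\label{thm:mask}
Let $\xi$ satisfy $\BL(\eta)$. Let $F$ be masked, and assume that changing one mark changes $F$ by at most $\delta$. Then
\[
\Ent(e^F)\leq\frac{3\kappa}{\kappa-\eta}\sum_{i=1}^n\int_0^1\EE\Big[e^F(F^{i,s}-F)^2\,\II\{U_i\leq s\}\Big]\frac{ds}{s^{\kappa+1}}.
\]
\end{theorem}

The right-hand side involves only increments with respect to the marks. No coordinate of $\xi$ is resampled, which is why no coupling or Markov chain is needed.

Set $\phi(a)=a\log a$ and $D(a,b)=a\log(a/b)-a+b$. We shall use the following elementary inequality, proved in Section \ref{ssec:lemmas}.

\begin{lemma}\label{lem:D}
If $a,b,c>0$ and $a\leq(\kappa/\eta)b$, then
\[
D(a,c)\leq\frac\kappa\eta D(b,c)+\frac{\kappa}{\kappa-\eta}\,\frac{(a-b)^2}{b}.
\]
\end{lemma}

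\begin{proof}[Proof of Theorem \ref{thm:mask}]
Let $G=e^F$. For $s\in(0,1]$, let $S_s=\{i:U_i\leq s\}$, and let $\cF_s$ be generated by $S_s$ and the pairs $(\xi_i,U_i)$, $i\notin S_s$. Given $\cF_s$, the marks in $S_s$ are independent and uniform on $[0,s]$. They are independent of $\xi_{S_s}$, whose law is one of the conditional laws of Definition \ref{def:BL}. Set
\[
M=\EE[G\mid\cF_s],\qquad H(s)=\EE\phi(G)-\EE\phi(M).
\]
Thus $H(s)$ is the mean conditional entropy of $G$ given $\cF_s$. We have $H(1)=\Ent(G)$. We also have $H(\theta_0)=0$, because $G$ is $\cF_{\theta_0}$-measurable. For $i\in S_s$, define
\[
M^i=\EE[G^{i,s}\mid\cF_s,\xi_i],\qquad N^i=\EE[G\mid\cF_s,\xi_i].
\]

We first compute the derivative of $H$. For $S\subset[n]$, let
\[
M_S(s)=s^{-|S|}\int_{[0,s]^S}\EE[G(\xi,u)\mid\xi_{S^c}]\,du_S,
\]
which is a function of $\xi_{S^c}$ and $u_{S^c}$. Then
\begin{equation}\label{eq:expand}
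\EE\phi(M)=\sum_{S\subset[n]}s^{|S|}\int_{(s,1]^{S^c}}\EE\phi(M_S(s))\,du_{S^c}.
\end{equation}
This expression is continuous in $s$, and continuously differentiable away from the points $\theta_j$. On $\{S_s=S\}$, the variable $M^i$ is $M_{S\setminus\{i\}}(s)$ evaluated at $u_i=s$, and
\[
s\,\partial_sM_S=\sum_{i\in S}\big(\EE[M^i\mid\cF_s]-M\big).
\]
Differentiate \eqref{eq:expand} and multiply by $s$. The factor $s^{|S|}$ contributes $\EE\sum_{i\in S_s}\phi(M)$. The lower limits of the integrals contribute $-\EE\sum_{i\in S_s}\phi(M^i)$, after reindexing $S\cup\{i\}$ as $S$. The integrand contributes $\EE\sum_{i\in S_s}\phi'(M)(M^i-M)$. Hence
\begin{equation}\label{eq:deriv}
sH'(s)=\EE\sum_{i\in S_s}D(M^i,M).
\end{equation}

Next, apply \eqref{eq:EI} conditionally on $\cF_s$ to $\EE[G\mid\cF_s,\xi]$. By Jensen's inequality, this function has a smaller conditional entropy than $G$. Therefore
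\begin{equation}\label{eq:useEI}
\EE\sum_{i\in S_s}D(N^i,M)\leq\eta H(s).
\end{equation}
The assumption on the marks gives $M^i\leq e^\delta N^i\leq(\kappa/\eta)N^i$. Moreover, the Cauchy--Schwarz inequality and the bound $(e^y-1)^2\leq3y^2$ on $[-1,1]$ give
\[
\frac{(M^i-N^i)^2}{N^i}\leq\EE\Big[\frac{(G^{i,s}-G)^2}{G}\,\Big|\,\cF_s,\xi_i\Big]\leq3\,\EE\big[G(F^{i,s}-F)^2\mid\cF_s,\xi_i\big].
\]
Combining Lemma \ref{lem:D} with \eqref{eq:deriv} and \eqref{eq:useEI}, we obtain
\[
sH'(s)\leq\kappa H(s)+\frac{3\kappa}{\kappa-\eta}\sum_{i=1}^n\EE\big[G(F^{i,s}-F)^2\,\II\{U_i\leq s\}\big].
\]
It remains to integrate the derivative of $s^{-\kappa}H(s)$ from $\theta_0$ to $1$.
\end{proof}

\subsection{Masking a supremum}

We need one more elementary lemma, also proved in Section \ref{ssec:lemmas}. Note that $\kappa>1$.

\begin{lemma}\label{lem:int}
Let $\Delta$ be non-decreasing on $[0,1]$, with $0\leq\Delta(s)\leq s^\kappa$. Then
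\[
\int_0^1s^{-\kappa}\Delta(s)^2\,ds\leq c_\kappa\int_0^1\Delta(s)^{1+1/\kappa}\,ds,\qquad c_\kappa=2+\frac{4\kappa}{\kappa^2-1}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa=p-1$, so that $q=1+1/\kappa$. For $t\in\cT$, let $a_i(t)=\osc(t_i)$ and $\theta_i(t)=\min\{1,a_i(t)^{1/\kappa}\}$. Define
\[
\widetilde Z=\max_{t\in\cT}\sum_{i=1}^n\Big(t_i(\xi_i)\,\II\{U_i>\theta_i(t)\}+(\inf t_i)\,\II\{U_i\leq\theta_i(t)\}\Big).
\]
This function is masked, since $\cT$ is finite and terms with $a_i(t)=0$ are constant. It is non-decreasing in each mark. Evaluating it at a maximizer of $Z$, and using $a_i(t)\theta_i(t)\leq a_i(t)^q$, we get
\begin{equation}\label{eq:bias}
\widetilde Z\leq Z\leq\EE[\widetilde Z\mid\xi]+L^q.
\end{equation}

Let $\Delta_i(s)=\widetilde Z^{i,s}-\widetilde Z^{i,0}$. This is a non-negative, non-decreasing function of $s$ that does not involve $U_i$. If $t$ attains the maximum in $\widetilde Z^{i,s}$, then $\Delta_i(s)\leq a_i(t)\,\II\{s>\theta_i(t)\}$. In particular $\Delta_i(s)\leq s^\kappa$. Taking $s=U_i$, we can use the same $t$ for every $i$, so that
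\begin{equation}\label{eq:budget}
\sum_{i=1}^n\Delta_i(U_i)^q\leq L^q.
\end{equation}

Let $|\lambda|\leq\delta$ and $F=\lambda\widetilde Z$. Changing one mark changes $F$ by at most $\delta$. On $\{U_i\leq s\}$, we have $|F^{i,s}-F|\leq|\lambda|\Delta_i(s)$. Since $|F-F^{i,0}|\leq1$, Lemma \ref{lem:int} gives
\begin{align*}
\int_0^1\EE\big[e^F(F^{i,s}-F)^2\,\II\{U_i\leq s\}\big]\frac{ds}{s^{\kappa+1}}
&\leq e\lambda^2\,\EE\Big[e^{F^{i,0}}\int_0^1s^{-\kappa}\Delta_i(s)^2\,ds\Big]\\
&\leq ec_\kappa\lambda^2\,\EE\big[e^{F^{i,0}}\Delta_i(U_i)^q\big]\\
&\leq e^2c_\kappa\lambda^2\,\EE\big[e^F\Delta_i(U_i)^q\big].
\end{align*}
By Theorem \ref{thm:mask} and \eqref{eq:budget},
\[
\Ent(e^{\lambda\widetilde Z})\leq K\lambda^2L^q\,\EE e^{\lambda\widetilde Z},\qquad K=\frac{3e^2\kappa c_\kappa}{\kappa-\eta}.
\]
Herbst's argument \cite[Chapter 6]{BLM} yields $\log\EE e^{\pm\delta(\widetilde Z-\EE\widetilde Z)}\leq K\delta^2L^q$. Together with \eqref{eq:bias} and Jensen's inequality, this gives
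\[
\log\EE e^{\pm\delta(Z-\EE Z)}\leq(\delta+K\delta^2)L^q\leq A\delta L^q,\qquad A=1+3e^2\kappa c_\kappa/\eta,
\]
where we used $\delta\leq(\kappa-\eta)/\eta$.

The last bound holds for every class. Applying it to $(|\lambda|/\delta)\cT$, we obtain
\[
\log\EE e^{\lambda(Z-\EE Z)}\leq A\delta^{1-q}|\lambda|^qL^q\qquad\text{for all }\lambda\in\R.
\]
Choose $\lambda$ so that the right-hand side equals $x$. Markov's inequality then gives the theorem with $C=2A^{1/q}\delta^{-1/p}$.
\end{proof}

When $\eta>1$, the constant $A$ stays bounded as $p$ decreases to $1+\eta$. The choice $p=1+\eta+1/\log(en)$ therefore gives the endpoint $p=1+\eta$, for $x\geq1$, up to a factor $(\log(en))^{1/(1+\eta)}$. In particular, if $\osc(t_i)\leq1$ for all $t$ and $i$, then
\[
\var(Z)\leq C_\eta\,n^{2\eta/(1+\eta)}(\log(en))^{2/(1+\eta)}.
\]
This is the bound to be compared with Theorem \ref{thm:opt}.

Theorem \ref{thm:main} also contains the two classical forms of Talagrand's inequality. For a non-empty set $B\subset E^n$, define the convex distance
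\[
d_p(y,B)=\sup_{\alpha\geq0,\ \|\alpha\|_q\leq1}\ \inf_{z\in B}\ \sum_{i=1}^n\alpha_i\,\II\{y_i\neq z_i\}.
\]

\begin{corollary}\label{cor:convex}
Let $\xi$ satisfy $\BL(\eta)$ and let $p>1+\eta$. There is $c=c(\eta,p)>0$ such that the following holds for all $r>0$.
\begin{enumerate}
\item If $E$ is finite, then $\PP(\xi\in B)\,\PP(d_p(\xi,B)\geq r)\leq e^{-cr^p}$.
\item If $E\subset[0,1]$, and $f:\R^n\to\R$ is convex and $1$-Lipschitz for the $\ell_p$ norm, then $\PP(|f(\xi)-\EE f(\xi)|\geq r)\leq2e^{-cr^p}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f=d_p(\cdot,B)$, and let $\alpha(y)$ attain the supremum at $y$. By the triangle inequality,
\[
f(z)=\max_{y\in E^n}\Big(f(y)-\sum_i\alpha_i(y)\,\II\{y_i\neq z_i\}\Big).
\]
So Theorem \ref{thm:main} applies with $L\leq1$. With $m=\EE f(\xi)$, it gives $\PP(\xi\in B)\leq e^{-(m/C)^p}$ and $\PP(f(\xi)\geq r)\leq e^{-((r-m)_+/C)^p}$. One of $m$ and $r-m$ is at least $r/2$, which proves the first claim. In the second claim, $f$ is a countable supremum of affine functions with slopes in the unit ball of $\ell_q$.
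\end{proof}

\section{A general deviation bound}\label{sec:gen}

The parameter $L$ of Theorem \ref{thm:main} is small for classes of sparse functions. For other classes, it is preferable to work with the Euclidean radius. Let $\omega_i:E\to[0,1]$ be measurable, and let $Y_i=\omega_i(\xi_i)-\EE\omega_i(\xi_i)$. For a finite set $T\subset\R^n$ and a standard Gaussian vector $g$, set
\[
Z=\max_{t\in T}\langle t,Y\rangle,\qquad\sigma=\max_{t\in T}\|t\|_2,\qquad w=\EE\max_{t\in T}\langle t,g\rangle.
\]

\begin{theorem}\label{thm:weak}
Let $\xi$ satisfy $\BL(\eta)$ and let $\kappa>\eta$. There is $C=C(\eta,\kappa)$ such that, for any $\varepsilon\in(0,1]$ and $x\geq1$, with probability at least $1-e^{-x}$,
\[
|Z-\EE Z|\leq\varepsilon w+C\varepsilon^{-\kappa}\sigma\sqrt x.
\]
\end{theorem}

The proof is given in Section \ref{ssec:weak}. For permuted weights, the inequality of Maillard and Saumard \cite{MS} bounds the upper deviations without the term $\varepsilon w$. Some additional term is necessary under $\BL(\eta)$ if one wants a bound for all additive classes, by Theorem \ref{thm:opt}. The bound is centered at the true mean $\EE Z$, and it shows that the fluctuations are $o(w)$ whenever $\sigma=o(w)$.

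\section{Optimality of the exponent}\label{sec:opt}

The example proving Theorem \ref{thm:opt} consists of $N$ blocks of $P$ coordinates which share a hidden parameter $\beta$. Each block holds a noisy copy of $\beta$, encrypted so that it can be read only from the whole block. The block also holds secondary variables, each one stored in $k$ coordinates, which give away $\beta$ gradually. By the time the copies become readable, $\beta$ is essentially known, so they create almost no conditional correlation.

Fix $\varepsilon\in(0,1)$ such that $k(1+\varepsilon)/(1-\varepsilon)\leq\eta$. Since $\binom{r-1}{k-1}=\frac kr\binom rk$, we can choose $A>0$ such that
\begin{equation}\label{eq:A}
\binom{r-1}{k-1}\leq\varepsilon\Big(\binom rk+A\Big)\qquad\text{for all }r\geq1.
\end{equation}
Set $B=(1+1/\varepsilon)A$. Let $P\geq k$, $N=\binom Pk$ and $n=NP$.

For $b\in[N]$ and each $k$-element subset $J\subset[P]$, take independent centered Gaussian variables $z_{b,J}$, $e_b$ and $e_b'$, with variances $1$, $A$ and $B$ respectively. Condition this Gaussian vector on the linear equations stating that the $N$ sums $\sum_Jz_{b,J}+e_b$ are all equal. Call their common value $\beta$, and set $V_b=\beta+e_b'$.

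Let $\Gamma=(\R/\mathbb Z)\times(\mathbb Z/2\mathbb Z)$, and let $\Phi$ be the standard normal distribution function. The map $\psi(v)=(\Phi(v),\II\{v>0\})$ is injective from $\R$ to $\Gamma$. Given the Gaussian variables, and independently for each $b$, draw \emph{shares} $s_{b,1},\ldots,s_{b,P}$ uniformly in $\Gamma$ subject to $\sum_is_{b,i}=\psi(V_b)$. The coordinates of our vector are
\[
\xi_{b,i}=\big((z_{b,J})_{J\ni i},\ s_{b,i}\big),\qquad b\in[N],\ i\in[P].
\]

\begin{proposition}\label{prop:exampleBL}
This vector satisfies $\BL(\eta)$.
\end{proposition}

The proof is given in Section \ref{ssec:exampleBL}.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $y\in\{0,1\}^n$ collect the second components of the shares. Let $Z=f(y)$ be the number of blocks in which these components have an odd sum, so that $Z=\sum_b\II\{V_b>0\}$. The function $f$ is $1$-Lipschitz in Hamming distance. Hence
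\[
Z=\max_{y'\in\{0,1\}^n}\Big(f(y')-\sum_{j=1}^n\II\{y_j\neq y_j'\}\Big),
\]
which has the required form with oscillations at most $1$.

The variable $\beta$ is centered Gaussian, with variance $(N+A)/N\in[1,1+A]$. Moreover $\EE[Z\mid\beta]=N\Phi(\beta/\sqrt B)$. It follows that $\var(Z)\geq c'N^2$, where $c'>0$ does not depend on $P$. Since $N\asymp P^k$ and $n\asymp P^{k+1}$, the lower bound follows.

Finally, $L\leq n^{1/q}$. The conclusion of Theorem \ref{thm:main} with exponent $p$ would thus imply $\var(Z)=O(n^{2(p-1)/p})$, which forces $p\geq k+1$.
\end{proof}

\section{Application I: Subsampling a mean in high dimension}\label{sec:app1}

Let $x_1,\ldots,x_n$ be fixed vectors in a separable Banach space. Let $\xi\in\{0,1\}^n$ be a sampling design, which may depend on the $x_i$, with inclusion probabilities $\pi_i>0$. With $z_i=x_i/(n\pi_i)$, the error of the Horvitz--Thompson estimator of the mean is
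\[
Z=\Big\|\sum_{i=1}^n(\xi_i-\pi_i)z_i\Big\|.
\]
Let $w=\EE\|\sum_ig_iz_i\|$, and let $\sigma^2$ be the supremum of $\sum_il(z_i)^2$ over the unit ball of the dual space.

\begin{corollary}\label{cor:HT}
Suppose that $\xi$ is Rayleigh or is a weighted random basis of a matroid. For any $\kappa>2$ and $x\geq1$, with probability at least $1-e^{-x}$,
\[
|Z-\EE Z|\leq C_\kappa\Big(\sigma\sqrt x+(\sigma\sqrt x)^{1/(1+\kappa)}\,w^{\kappa/(1+\kappa)}\Big).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:weak} to a countable norming set of functionals, with $\varepsilon=\min\{1,(\sigma\sqrt x/w)^{1/(1+\kappa)}\}$.
\end{proof}

The bounded difference inequality of \cite{AP} controls the fluctuations by $(\sum_i\|z_i\|^2)^{1/2}$. In a Hilbert space this is of the order of $w$, so it does not show that $Z$ concentrates. Corollary \ref{cor:HT} does: if $\sigma=o(w)$ and $\EE Z$ is of order $w$, then $Z/\EE Z\to1$ in probability. The mean error is then the radius of the confidence ball with leading constant one, and a single draw from the design estimates it consistently.

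\section{Application II: Randomization tests}\label{sec:app2}

Suppose that a treatment is assigned to $n$ units according to a design $\xi\in\{0,1\}^n$ with $\EE\xi_i=\pi_i$, and that outcomes $y\in[0,1]^n$ are observed. To look for an effect within some subgroup, one can use the scan statistic
\[
T(\xi,y)=\max_{I\in\mathcal I}\Big|\sum_{i\in I}(\xi_i-\pi_i)y_i\Big|,
\]
where $\mathcal I$ is any family of sets of at most $m$ units. Under the null hypothesis of no effect on any unit, $y$ does not depend on $\xi$. The exact test rejects when $T(\xi,y)$ exceeds the $(1-\alpha)$-quantile $q_\alpha(y)$ of $T(\xi',y)$, where $\xi'$ is an independent draw from the design.

\begin{corollary}\label{cor:test}
Let $\xi$ be as in Corollary \ref{cor:HT}, and let $p>3$ and $\alpha\in(0,1/2)$. Set $r=C_p\,m^{1-1/p}(\log(2/\alpha))^{1/p}$, for a large enough constant $C_p$. Then, for every $y$,
\[
|q_\alpha(y)-\EE T(\xi',y)|\leq r.
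\]
Moreover, the test which rejects when $T(\xi,y)>T(\xi',y)+2r$ has level $\alpha$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} applies with $L\leq m^{1-1/p}$. Each one-sided deviation of $T(\xi',y)$ from its mean by more than $r$ thus has probability at most $\alpha/2$. Both claims follow.
\end{proof}

The remainder $r$ depends neither on $n$ nor on the number of subgroups. It is $o(m)$ as soon as $\log(1/\alpha)=o(m)$. By comparison, Hamming concentration gives a remainder of order $\sqrt{n\log(1/\alpha)}$, which exceeds the range of the statistic when $m<\sqrt n$.

\section{Supplementary material}\label{sec:supp}

\subsection{Proof of Proposition \ref{prop:examples}}\label{ssec:examples}

The first case is immediate. For the second, the conditional laws are uniform on bijections, and \eqref{eq:BL} with $\eta=2$ is the permanent inequality of Carlen, Lieb and Loss \cite{CLL}.

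In the third case, conditional laws are limits of tilts, so they satisfy the same assumption. Let $\mu$ be one of them, with mean $\pi$ and with its constant coordinates removed. For $m$ in the convex hull of its support, let $I(m)$ be the least relative entropy with respect to $\mu$ of a law with mean $m$. Let $J(m)$ be the sum of the relative entropies of $\mathrm{Bernoulli}(m_i)$ with respect to $\mathrm{Bernoulli}(\pi_i)$. Inequality \eqref{eq:EI} amounts to $J\leq\eta I$.

Both functions vanish to first order at $\pi$. At a point $m$ of the relative interior, let $\Sigma$ be the covariance of the tilt with mean $m$. On the range of $\Sigma$, the Hessians of $I$ and $J$ are the quadratic forms given by $\Sigma^{-1}$ and $\diag(\Sigma)^{-1}$. The assumption gives $\nabla^2J\preceq\eta\nabla^2I$, so $J\leq\eta I$ on the relative interior. This extends to the boundary because $I$ is convex and $J$ is continuous.

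For a Rayleigh law, split $u\in\R^n$ into positive and negative parts, as in \cite{ES}. Then
\[
u^\top\Sigma_hu\leq2u_+^\top\Sigma_hu_++2u_-^\top\Sigma_hu_-\leq2u^\top\diag(\Sigma_h)u.
\]

Finally, the basis generating polynomial of a matroid is log-concave on the positive orthant \cite{AOV}. This means that $\Sigma_h\preceq\diag(m_i)$, where $m$ is the tilted mean. The same fact for the dual matroid gives $\Sigma_h\preceq\diag(1-m_i)$. Writing $u_i=(1-m_i)u_i+m_iu_i$, we get
\[
u^\top\Sigma_hu\leq2\sum_i\big(m_i(1-m_i)^2+(1-m_i)m_i^2\big)u_i^2=2u^\top\diag(\Sigma_h)u.\qquad\square
\]

\subsection{Two elementary lemmas}\label{ssec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:D}]
Let $h=\kappa/\eta-1$ and $\ell=\log(b/c)$, and let $y=(a-b)/(hb)\leq1$. We have
\[
D(a,c)=D(a,b)+D(b,c)+(a-b)\ell,\qquad D(b,c)=b(\ell-1+e^{-\ell}).
\]
Maximizing over $\ell$ shows that
\[
y\ell-(\ell-1+e^{-\ell})\leq y+(1-y)\log(1-y)\leq y^2.
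\]
After multiplication by $hb$, this reads $(a-b)\ell\leq hD(b,c)+(a-b)^2/(hb)$. We conclude using $D(a,b)\leq(a-b)^2/b$ and $1+1/h=\kappa/(\kappa-\eta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
Let $q=1+1/\kappa$. For any $v\in[1/2,1]$, monotonicity gives
\[
\int_0^{1/2}s^{-\kappa}\Delta(s)^2\,ds\leq\int_0^\infty s^{-\kappa}\min\{s^\kappa,\Delta(v)\}^2\,ds=\frac{2\kappa}{\kappa^2-1}\Delta(v)^q.
\]
Average this over $v$. For $s\geq1/2$, use $s^{-\kappa}\Delta(s)^2\leq\Delta(s)^q/s\leq2\Delta(s)^q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}\label{ssec:weak}

Here $C$ denotes constants that depend only on $\eta$ and $\kappa$. We may assume that $\sigma>0$ and $\varepsilon\leq1/2$. Set $W=w+\sigma$, $\theta=\varepsilon^2$ and $\zeta_i=\II\{U_i\leq\theta\}$.

\medskip\noindent\underline{Step 1: Linear forms.}
For $v\in\R^n$, integrate over the marks, then apply \eqref{eq:BL} and Jensen's inequality. This gives
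\[
\EE\exp\Big(\sum_i\zeta_iv_iY_i\Big)\leq\prod_i\big(\EE\, e^{\eta\zeta_iv_iY_i}\big)^{1/\eta}.
\]
The variable $\zeta_iv_iY_i$ is centered, is bounded by $|v_i|$ and has variance at most $\varepsilon^2v_i^2$. The usual proofs of Hoeffding's and Bernstein's inequalities therefore apply. For $y>0$, with probability at least $1-e^{-y}$,
\begin{equation}\label{eq:linear}
\sum_i\zeta_iv_iY_i\leq C\min\big\{\|v\|_2\sqrt y,\ \varepsilon\|v\|_2\sqrt y+\|v\|_\infty y\big\}.
\end{equation}
The first of these two bounds also holds for $\langle v,Y\rangle$.

\medskip\noindent\underline{Step 2: A penalty for the masked coordinates.}
By the majorizing measure theorem \cite[Chapter 2]{TalBook}, there are sets $T_j\subset T$ with $|T_j|\leq2^{2^j}$ such that, for the Euclidean distance $d$,
\[
\sum_{j\geq0}2^{j/2}d(t,T_j)\leq Cw\qquad\text{for all }t\in T.
\]
We may take $T_j=T$ for large $j$. Let $t^j$ be a point of $T_j$ nearest to $t$, and let $j_0\geq0$ be the largest integer with $2^{j_0/2}\leq W/\sigma$. Set $v^{j_0}=t^{j_0}$, and $v^j=t^j-t^{j-1}$ for $j>j_0$. Then $t=\sum_{j\geq j_0}v^j$, and
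\[
\sum_j2^{j/2}\|v^j\|_2\leq CW,\qquad\sum_j\|v^j\|_2\leq C\sigma.
\]
As $t$ varies, $v^j$ takes at most $2^{2^{j+1}}$ values.

Write $v^j=\hat v^j+\check v^j$, where $\check v^j$ keeps the coordinates whose modulus exceeds $\varepsilon2^{-j/2}\|v^j\|_2$. Then $\|\check v^j\|_1\leq2^{j/2}\|v^j\|_2/\varepsilon$. So the vector $\rho(t)$ with coordinates $\rho_i(t)=\sum_j|\check v_i^j|$ satisfies
\[
\|\rho(t)\|_1\leq CW/\varepsilon,\qquad\|\rho(t)\|_2\leq C\sigma.
\]

Since $|Y_i|\leq1$,
\[
R:=\max_{t\in T}\Big(-\sum_i\zeta_i\big(t_iY_i+\rho_i(t)\big)\Big)\leq\max_{t\in T}\sum_j\Big(-\sum_i\zeta_i\hat v_i^jY_i\Big).
\]
Apply \eqref{eq:linear} to every value of $-\hat v^j$, with $y=2^{j+2}+x$. Use the second bound when $x\leq2^j$, and the first otherwise. The $j$th term is then at most $C\|v^j\|_2(\varepsilon2^{j/2}+\sqrt x)$. The union bound is at most $e^{-x}$, because $\sum_j2^{2^{j+1}}e^{-2^{j+2}}\leq1$. The same argument applies to $\langle v^j,Y\rangle$, using only the first bound. Hence each of
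\begin{equation}\label{eq:R}
R\leq C(\varepsilon W+\sigma\sqrt x),\qquad Z\leq C(W+\sigma\sqrt x)
\end{equation}
holds with probability at least $1-e^{-x}$.

\medskip\noindent\underline{Step 3: Comparison with the masked supremum.}
Define
\[
\widetilde Z=\max_{t\in T}\sum_i\big((1-\zeta_i)t_iY_i-\zeta_i\rho_i(t)\big).
\]
Clearly $\widetilde Z\leq Z+R$. Conversely, let $t$ attain the maximum in $Z$, so that $t$ depends on $\xi$ only. Then $Z-\widetilde Z\leq\sum_i\zeta_i(t_iY_i+\rho_i(t))$. By Hoeffding's inequality given $\xi$, this is at most $\theta(Z+\|\rho(t)\|_1)+C\sigma\sqrt x$ with probability at least $1-e^{-x}$. Using \eqref{eq:R}, we find that, with probability at least $1-3e^{-x}$,
\begin{equation}\label{eq:compare}
|Z-\widetilde Z|\leq C(\varepsilon W+\sigma\sqrt x).
\end{equation}

\medskip\noindent\underline{Step 4: Concentration of the masked supremum.}
Let $b_i(t)=|t_i|+\rho_i(t)$, so that $\|b(t)\|_2\leq C\sigma$, and let $\lambda_0=\varepsilon^\kappa\sqrt x/\sigma$. Define $\overline Z$ like $\widetilde Z$, but omit for each $t$ the indices with $\lambda_0b_i(t)>\delta$. Then
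\begin{equation}\label{eq:trunc}
|\widetilde Z-\overline Z|\leq\frac{\lambda_0}{\delta}\max_t\|b(t)\|_2^2\leq C\sigma\sqrt x.
\end{equation}

For $|\lambda|\leq\lambda_0$, Theorem \ref{thm:mask} applies to $F=\lambda\overline Z$. The difference $F^{i,s}-F$ vanishes on $\{U_i\leq s\}$ unless $U_i\leq\theta<s$. Thus
\[
\Ent(e^F)\leq C\theta^{-\kappa}\sum_i\EE\big[\zeta_ie^F(F^{i,1}-F^{i,0})^2\big].
\]
Break ties by a fixed order on $T$, and let $t^*$, $t^{i,0}$ and $t^{i,1}$ be the maximizers in $\overline Z$, $\overline Z^{i,0}$ and $\overline Z^{i,1}$. We have
\[
(F^{i,1}-F^{i,0})^2\leq\lambda^2\big(b_i(t^{i,0})^2+b_i(t^{i,1})^2\big).
\]
On $\{\zeta_i=1\}$, we have $t^{i,0}=t^*$. For the other term, $\zeta_i$ is independent of $(F^{i,1},t^{i,1})$, so
\[
\EE\big[\zeta_ie^Fb_i(t^{i,1})^2\big]\leq e\theta\,\EE\big[e^{F^{i,1}}b_i(t^{i,1})^2\big]=\frac{e\theta}{1-\theta}\,\EE\big[(1-\zeta_i)e^Fb_i(t^*)^2\big].
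\]
Summing over $i$ gives $\Ent(e^F)\leq C\varepsilon^{-2\kappa}\lambda^2\sigma^2\,\EE e^F$. Apply Herbst's argument, then Markov's inequality at $\lambda=\pm\lambda_0$, then \eqref{eq:trunc}. With probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:conc}
|\widetilde Z-\EE\widetilde Z|\leq C\varepsilon^{-\kappa}\sigma\sqrt x.
\end{equation}

\medskip\noindent\underline{Step 5: Conclusion.}
By \eqref{eq:compare} and \eqref{eq:conc}, for every $x\geq1$, with probability at least $1-5e^{-x}$,
\[
|Z-\EE\widetilde Z|\leq C(\varepsilon w+\varepsilon^{-\kappa}\sigma\sqrt x).
\]
Integrating this tail bound gives $|\EE Z-\EE\widetilde Z|\leq C(\varepsilon w+\varepsilon^{-\kappa}\sigma)$. The theorem follows after replacing $x$ by $x+\log5$ and dividing $\varepsilon$ by a constant.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:exampleBL}}\label{ssec:exampleBL}

We use the Gaussian H\"older inequality of Chen, Dafnis and Paouris \cite[Theorem 1(i)]{CDP}. It states that if $\gamma_1,\ldots,\gamma_m$ are jointly Gaussian vectors such that
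\begin{equation}\label{eq:gauss}
\var\Big(\sum_j\langle u_j,\gamma_j\rangle\Big)\leq\eta\sum_j\var\langle u_j,\gamma_j\rangle\qquad\text{for all }u_1,\ldots,u_m,
\end{equation}
then $\EE\prod_jG_j(\gamma_j)\leq\prod_j(\EE\, G_j(\gamma_j)^\eta)^{1/\eta}$ for all non-negative measurable $G_j$.

Condition on a set of coordinates of $\xi$. Call the other coordinates \emph{free}, and let $r_b$ be the number of free coordinates in block $b$. Any $P-1$ shares of a block are uniform, and independent of each other and of the Gaussian variables. So the conditioning reveals exactly the following Gaussian variables: those $z_{b,J}$ for which $J$ contains a non-free index, and those $V_b$ for which $r_b=0$. The conditional law of the Gaussian variables is therefore still Gaussian. We write $\var'$ for variances under this law.

To each free coordinate $(b,i)$ we attach a Gaussian vector $\gamma_{b,i}$. If $r_b\geq2$, it is the list, possibly empty, of the unrevealed $z_{b,J}$ with $i\in J$. If $r_b=1$, it is $V_b$. In the latter case all the $z_{b,J}$ are revealed, because $k\geq2$, and $\xi_{b,i}$ is a function of $V_b$ and of the conditioning.

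\medskip\noindent\underline{Step 1: Reduction to the Gaussian variables.}
Given all the Gaussian variables, the blocks are independent. In a block with $r_b\geq2$, any $r_b-1$ free shares are independent and uniform. Apply the Cauchy--Schwarz inequality to one free coordinate against the others. The conditional expectation of $\prod_ig_{b,i}(\xi_{b,i})$ is then at most the product of the $L^2$ norms of the $g_{b,i}$ with respect to a uniform share. Since $\eta\geq2$, these are at most the corresponding $L^\eta$ norms, which are functions $G_{b,i}(\gamma_{b,i})$. Each of these shares is independent of the Gaussian variables, so $G_{b,i}(\gamma_{b,i})$ and $g_{b,i}(\xi_{b,i})$ have the same conditional moment of order $\eta$. It thus suffices to prove \eqref{eq:gauss} for the vectors $\gamma_{b,i}$, with $\var'$ in place of $\var$.

\medskip\noindent\underline{Step 2: Blocks with at least two free coordinates.}
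Let $X=\sum\langle u_{b,i},\gamma_{b,i}\rangle$, where the sum runs over the free coordinates of these blocks. Conditioning a Gaussian vector on linear forms decreases all variances. Moreover, each $z_{b,J}$ occurs in $k$ coordinates. Hence
\[
\var'(X)\leq k\sum\|u_{b,i}\|_2^2.
\]
For a lower bound on the individual variances, condition further on $\beta$. The blocks become independent. In block $b$, the $\binom{r_b}k$ unrevealed variables $z_{b,J}$ and the variable $e_b$ are then independent Gaussians conditioned on their sum. The vector $u=u_{b,i}$ has $\binom{r_b-1}{k-1}$ entries, so \eqref{eq:A} gives
\[
\var'\langle u,\gamma_{b,i}\rangle\geq\|u\|_2^2-\frac{(\sum_Ju_J)^2}{\binom{r_b}k+A}\geq(1-\varepsilon)\|u\|_2^2.
\]
Therefore
\begin{equation}\label{eq:X}
\var'(X)\leq\frac{k}{1-\varepsilon}\sum\var'\langle u_{b,i},\gamma_{b,i}\rangle.
\end{equation}

\medskip\noindent\underline{Step 3: Blocks with one free coordinate.}
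Let $\mathcal B$ be the set of these blocks. If it is empty, we are done. Otherwise, $\beta-e_b$ is revealed for each $b\in\mathcal B$. Averaging over $b$ gives $\var'(\beta)\leq A/|\mathcal B|$. For real numbers $(a_b)_{b\in\mathcal B}$, it follows that
\[
\var'\Big(\beta\sum_ba_b\Big)\leq A\sum_ba_b^2.
\]
The variables $e_b'$, $b\in\mathcal B$, remain independent of each other and of $(X,\beta)$, with variance $B$. Consequently,
\begin{align*}
\var'\Big(X+\sum_ba_bV_b\Big)&=\var'\Big(X+\beta\sum_ba_b\Big)+B\sum_ba_b^2\\
&\leq(1+\varepsilon)\var'(X)+\big((1+1/\varepsilon)A+B\big)\sum_ba_b^2\\
&\leq(1+\varepsilon)\var'(X)+2\sum_b\var'(a_bV_b).
\end{align*}
Together with \eqref{eq:X}, and since $2\leq k(1+\varepsilon)/(1-\varepsilon)\leq\eta$, this proves \eqref{eq:gauss}.\hfill$\square$

\end{document}
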